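\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{The holonomy of hyperholomorphic symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

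\begin{abstract}
We study the pseudo-Riemannian metric defined by a triple of symplectic forms whose recursion operators are complex
structures. Bande and Kotschick found such triples on closed manifolds with no K\"ahler structure. In their examples the
metric has parallel vector fields. We construct closed non-K\"ahler examples whose holonomy is irreducible, and is in fact the
full group $\Sp(p,q)$. They exist in real dimension $244$ and in every dimension $4n$ with $n\geq 157$, and $p-q$ takes
all integer values. The examples are nilmanifolds. We also prove that invariant structures on nilmanifolds never have holonomy
$\Sp(p,1)$ with $p\geq 1$. As by-products we obtain closed hypersymplectic manifolds with holonomy $\Sp(2n,\R)$, and counterexamples
to the conjecture that nilpotent hypercomplex Lie algebras are $\bH$-solvable.
\end{abstract}

\maketitle

\section{Introduction}

A hyper-K\"ahler structure is determined by its three K\"ahler forms, and it is natural to ask how much of
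hyper-K\"ahler geometry is symplectic in nature. Bande and Kotschick~\cite{BK} showed that definiteness of the metric is not
a consequence of the symplectic identities, even on closed manifolds. In this paper we show that the indefinite case contains closed
manifolds with full holonomy, which therefore cannot be split into simpler pieces, even locally.

Three symplectic forms $\omega_1$, $\omega_2$, $\omega_3$ on a manifold $M$ determine recursion operators $A_a$ by
\begin{equation}\label{eq:A}
i_X\omega_a \ = \ i_{A_{a+2}X}\,\omega_{a+1} \ ,
\end{equation}
with indices modulo $3$. Following~\cite{BK}, we call the triple a hyperholomorphic symplectic structure if $A_a^2=-Id$ for all $a$.
In this case $g(X,Y)=\omega_a(X,A_aY)$ is a pseudo-Riemannian metric independent of $a$, of some signature $(4p,4q)$, and the $A_a$ are parallel.
Thus $g$ is pseudo-hyper-K\"ahler, and its holonomy is contained in $\Sp(p,q)$, one of the irreducible groups on Berger's
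list~\cite{Berger}.

It was proved in~\cite{BK} that closed non-K\"ahler manifolds with such a structure exist in all even complex dimensions
$\geq 4$. The examples are products of one two-step nilmanifold with tori. They have parallel vector fields, as does every invariant structure on a
two-step nilmanifold, by a result of Andrada, Barberis and Brienza~\cite{ABB}; see Subsection~\ref{ss:final}. Non-flat indefinite
hyper-K\"ahler symmetric spaces were found by Alekseevsky and Cort\'es~\cite{AC1} and by Kath and Olbrich~\cite{KO}, but these too have reducible
holonomy. Verbitsky~\cite{V} raised the question of which subgroups of $\operatorname{GL}(n,\bH)$ are local holonomy groups of closed manifolds. We know of
no earlier closed example with holonomy $\Sp(p,q)$ and $p,q>0$. The closest result in this direction is that of Fino and Luj\'an~\cite{FL}, who realized the
split form of $G_2$ as the holonomy group of a nilmanifold.

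In Section~\ref{s:cubic} we recall how a cubic polynomial with non-degenerate Hessian defines a hyperholomorphic symplectic structure, and we
give criteria for this structure to have a compact quotient and to have full holonomy. In Section~\ref{s:construction}, which contains the main new
ideas, we construct polynomials satisfying both criteria. In Section~\ref{s:closed} we deduce our main result, Theorem~\ref{t:main}. It gives
closed non-K\"ahler manifolds with holonomy $\Sp(p,q)$ for $(p,q)=(31,30)$, and for all large $p$ and $q$ whose difference is bounded by a certain
quadratic function of the smaller one. We do not obtain all pairs $(p,q)$. Some restriction is unavoidable for invariant structures on nilmanifolds,
for we shall see that these never realize $\Sp(p,1)$. We also discuss the consequences for hypersymplectic and hypercomplex geometry.

\section{Symplectic forms defined by cubic polynomials}\label{s:cubic}

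Let $V=\R^n$, and let $h$ be a polynomial of degree three on $V$, not necessarily homogeneous. Its Hessian at $x$ is
$$
\Phi_x \ = \ \Phi_0+C(x,\cdot,\cdot) \ ,
$$
where $C\neq 0$ is the constant symmetric trilinear form of third derivatives. Throughout this section we assume that $\Phi_x$ is non-degenerate for all
$x$, of signature $(p,q)$. For $v\in V$ we define an endomorphism $L_v$, depending on $x$, by $\Phi_x(L_vw,\cdot)=C(v,w,\cdot)$. It is self-adjoint, and
$L_vw=L_wv$.

\subsection{The three forms}

On $\widetilde M=V\times V\times V\times V^*$, with coordinates $(x_1,x_2,x_3,t)$, we write $\Phi=\Phi_{x_1}$ and consider the $V$-valued one-forms
$$
\vartheta_0=\Phi^{-1}\bigl(dt-C(x_2,dx_3,\cdot)\bigr) \ , \qquad \vartheta_a=dx_a \quad (a=1,2,3) \ .
$$
The coframe $\vartheta=\vartheta_0+\vartheta_1i+\vartheta_2j+\vartheta_3k$ identifies each tangent space with $V\otimes\bH$. Let $A_1$, $A_2$, $A_3$ be
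the left multiplications by $i$, $j$, $k$, and let $R_u$ be the right multiplication by $u\in\bH$. We set
$$
g=\sum_{a=0}^3\Phi(\vartheta_a,\vartheta_a) \ , \qquad \omega_a(X,Y)=g(A_aX,Y) \ .
$$
This is a case of the generalized Gibbons--Hawking ansatz~\cite{HKLR,PP}. It can also be viewed as the rigid r-map followed by the rigid c-map;
see~\cite{AC2,CFG}. We include a proof of the following known statement, because we need the formula for the connection.

\begin{proposition}\label{p:GH}
The $\omega_a$ form a hyperholomorphic symplectic structure with recursion operators $A_a$ and with metric $g$ of signature $(4p,4q)$. In the
coframe $\vartheta$ the Levi-Civita connection is $d+\Theta$, where
\begin{equation}\label{eq:LC}
2\,\Theta \ = \ L_{\vartheta_0}\otimes R_i+L_{\vartheta_1}\otimes 1-L_{\vartheta_2}\otimes R_k+L_{\vartheta_3}\otimes R_j \ .
\end{equation}
\end{proposition}
\begin{proof}
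For $V$-valued one-forms put $(\alpha\circ\beta)(X,Y)=L_{\alpha(X)}\beta(Y)-L_{\alpha(Y)}\beta(X)$, so that $\alpha\circ\beta=-\beta\circ\alpha$.
Since $\Phi^{-1}d\Phi=L_{\vartheta_1}$, we have
$$
d\vartheta \ = \ d\vartheta_0 \ = \ \vartheta_0\circ\vartheta_1-\vartheta_2\circ\vartheta_3 \ .
$$
Define $\Theta$ by~\eqref{eq:LC}. With $(e_0,\ldots,e_3)=(1,i,j,k)$ and $(u_0,\ldots,u_3)=(i,1,-k,j)$ we have
$$
2\,\Theta\wedge\vartheta \ = \ \sum_{a<b}(\vartheta_a\circ\vartheta_b)\otimes(e_bu_a-e_au_b) \ .
$$
The quaternion $e_bu_a-e_au_b$ is $-2$ for $(a,b)=(0,1)$, is $2$ for $(a,b)=(2,3)$, and vanishes for the other four pairs. Hence
$d\vartheta+\Theta\wedge\vartheta=0$, and $d+\Theta$ is torsion-free. The self-adjoint part of $2\Theta$ is $L_{\vartheta_1}\otimes 1=\Phi^{-1}d\Phi\otimes 1$,
so $g$ is parallel. As $\Theta$ commutes with left multiplications, the $A_a$ and the $\omega_a$ are parallel too. In particular the $\omega_a$ are
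closed. Equation~\eqref{eq:A} follows from $A_{a+1}A_{a+2}=A_a$, and $\omega_a(X,A_aY)=g(X,Y)$ is clear.
\end{proof}

\subsection{Compact quotients}

For $v,w\in V$ and $t_0\in V^*$ the map
$$
(x_1,x_2,x_3,t) \ \longmapsto \ \bigl(x_1,\ x_2+v,\ x_3+w,\ t+C(v,x_3,\cdot)+t_0\bigr)
$$
preserves $\Phi$ and $\vartheta$. These maps form a group $H_C$ acting simply transitively on each level set of $x_1$. It is not Abelian because $C\neq 0$.
To obtain a compact quotient we also need symmetries which move $x_1$.

We call an affine map unipotent if its linear part is. A connected Lie group of affine maps is called rational if its Lie algebra is spanned
by affine vector fields with rational coefficients.

\begin{definition}
A cubic polynomial $h$ with rational coefficients is called transitive if $\Phi_0$ is non-degenerate, and there is a rational group $G_V$ of unipotent affine maps,
acting simply transitively on $V$, such that $h\circ\gamma-h$ is an affine function for every $\gamma\in G_V$.
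\end{definition}
In this case $G_V$ preserves the tensor field $\Phi$, so that $\Phi_x$ is automatically non-degenerate for all $x$.

\begin{proposition}\label{p:quotient}
If $h$ is transitive, then the $\omega_a$ descend to invariant forms on a closed nilmanifold $M=\Gamma\backslash\widetilde M$. Neither $M$ nor any of its finite
coverings admits a K\"ahler structure.
\end{proposition}
\begin{proof}
The linear part $\lambda$ of $\gamma\in G_V$ preserves $C$. Therefore the map
$$
(x_1,x_2,x_3,t) \ \longmapsto \ (\gamma x_1,\ \lambda x_2,\ \lambda x_3,\ t\circ\lambda^{-1})
$$
normalizes $H_C$, and pulls back $\vartheta$ to $\lambda\vartheta$. It thus preserves the $\omega_a$. The group $G_V\ltimes H_C$ acts simply transitively on
$\widetilde M$, so it is simply connected and the $\omega_a$ can be regarded as left-invariant forms on it. It consists of unipotent affine maps, and so is nilpotent. It is
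rational, so its Lie algebra has a basis with rational structure constants. By Malcev's criterion~\cite{Malcev} it contains a cocompact lattice $\Gamma$.

As the group is not Abelian, neither $M$ nor any finite covering of it is a torus. By the theorem of Benson and Gordon~\cite{BG}, a closed nilmanifold
with a K\"ahler structure is a torus.
\end{proof}

\subsection{The holonomy group}

From now on the operators $L_v$ are taken at $x=0$. Let $\Sym(V)$ be the space of all endomorphisms which are self-adjoint for $\Phi_0$, and let
$\JJ\subset\Sym(V)$ be the Jordan algebra generated by the $L_v$. This is the smallest subspace containing them which is closed under $\{S,T\}=ST+TS$.

\begin{proposition}\label{p:hol}
If $\JJ=\Sym(V)$ and $n\geq 2$, then the holonomy group of $\widetilde M$, and of every quotient to which the $\omega_a$ descend, is $\Sp(p,q)$.
\end{proposition}
\begin{proof}
These holonomy groups are contained in the connected group $\Sp(p,q)$. So it is enough to show that the holonomy algebra $\hol$ at the origin is all of
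$$
\mathfrak{sp}(p,q) \ = \ \bigl(\mathfrak{so}(V)\otimes 1\bigr)\oplus\bigl(\Sym(V)\otimes R_{\operatorname{Im}\bH}\bigr) \ .
$$
Let $\mathfrak m$ be the normalizer of $\hol$ in $\mathfrak{sp}(p,q)$. We begin with an argument going back to Kostant~\cite{Kostant}. Let $K$ be a vector field
generating a one-parameter subgroup of $H_C$. Its flow preserves $\vartheta$ and $\Theta$. Hence, in the coframe $\vartheta$, both $\Theta(K)$ and the holonomy algebra
are constant along the flow line through the origin. Parallel transport along this line is given by $\exp(-s\Theta(K))$, and so $\Theta(K)$ normalizes $\hol$. At the origin
$K$ can be any vector with $\vartheta_1(K)=0$. By~\eqref{eq:LC}, $\mathfrak m$ therefore contains $L_v\otimes R_u$ for all $v\in V$ and all $u\in\operatorname{Im}\bH$.

For orthogonal imaginary units $u$ and $u'$ we have
$$
[S\otimes R_u,T\otimes R_{u'}]=\{S,T\}\otimes R_{u'u} \ , \qquad [S\otimes R_u,T\otimes R_u]=-[S,T]\otimes 1 \ .
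$$
The first formula shows that $\mathfrak m$ contains $\JJ\otimes R_{\operatorname{Im}\bH}=\Sym(V)\otimes R_{\operatorname{Im}\bH}$. Commutators of self-adjoint operators span
$\mathfrak{so}(V)$, so the second formula gives $\mathfrak m=\mathfrak{sp}(p,q)$. Thus $\hol$ is an ideal in a simple Lie algebra.

It remains to see that $g$ is not flat. Let $K$ and $K'$ be constant vector fields in the $t$-direction, with $\vartheta_0(K)=v$ and $\vartheta_0(K')=w$ at the origin.
They commute, and $\Theta(K)$ and $\Theta(K')$ do not depend on $t$. So the curvature at the origin is
$$
\RR(K,K') \ = \ [\Theta(K),\Theta(K')] \ = \ -\tfrac14\,[L_v,L_w]\otimes 1 \ .
$$
This is non-zero for some $v$ and $w$, since otherwise all elements of $\JJ=\Sym(V)$ would commute.
\end{proof}

\section{Construction of transitive polynomials}\label{s:construction}

The hypotheses of Propositions~\ref{p:quotient} and~\ref{p:hol} are hard to reconcile. Transitivity implies that $\det\Phi_x$ is constant, so that every $L_v$ is nilpotent,
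and yet the $L_v$ are required to generate all of $\Sym(V)$. We first reduce this problem about symmetric tensors to one about skew-symmetric tensors, and then solve the latter by
an explicit example.

\subsection{Admissible skew-symmetric maps}

Let $Z=X\oplus D$ be a direct sum of non-zero $X=\R^N$ and of $D=\R^d$, where $d\geq 0$. A skew-symmetric bilinear map $\mu\colon X\times X\to Z$ defines a $Z$-valued one-form
on $X$ by
$$
\alpha \ = \ dx+\mu(x,dx) \ .
$$

\begin{definition}\label{d:adm}
A map $\mu$ with rational coefficients is called admissible if the following hold.
\begin{enumerate}
\item There are a rational group $G$ of unipotent affine maps acting simply transitively on $X$, and a representation $\rho'$ of $G$ on $Z$ by unipotent maps fixing
$D$ pointwise, such that $\gamma^*\alpha=\rho'(\gamma)\alpha$ for all $\gamma\in G$.
\item The values of $\mu$ span $Z$, and $\mu(x,\cdot)=0$ only for $x=0$.
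\end{enumerate}
\end{definition}
Write $\gamma x=\rho x+\gamma(0)$ and $\rho'=\rho'(\gamma)$. Comparing coefficients in $\gamma^*\alpha=\rho'\alpha$ gives
\begin{equation}\label{eq:equiv}
\mu(\rho x,\rho y)=\rho'\mu(x,y) \ , \qquad \rho x+\mu(\gamma(0),\rho x)=\rho' x
\end{equation}
for all $x,y\in X$. The second equation determines $\rho'$, and shows that its differential is rational.

Given an admissible $\mu$, let
$$
V \ = \ \R\times X\times X\times Z^*\times X^* \ ,
$$
with coordinates $(s,x,y,\xi,\eta)$. Choose a sign $\epsilon$ and a non-degenerate rational symmetric bilinear form $\Lambda$ on $D^*$. We set
$$
P=x+\mu(y,x)\in Z \ , \qquad Q=y-sx\in X \ ,
$$
and
\begin{equation}\label{eq:h}
h \ = \ \xi(P)+\eta(Q)+\tfrac12\epsilon s^2+\tfrac12\Lambda(\xi|_D,\xi|_D) \ .
\end{equation}
Turning a polynomial map into a potential by pairing it with dual variables is a familiar device in the study of the Jacobian problem; see~\cite{Meng}.
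The special feature of~\eqref{eq:h} is the variable $s$, which is paired with itself.

The quadratic part of $h$ is $\xi(x)+\eta(y)+\frac12\epsilon s^2+\frac12\Lambda(\xi|_D,\xi|_D)$. Hence $\Phi_0$ is non-degenerate, of signature
\begin{equation}\label{eq:sign}
(2N+p_0,\ 2N+q_0) \ ,
\end{equation}
where $(p_0,q_0)$ is the signature of $\epsilon\oplus\Lambda$. This can be any pair with $p_0+q_0=d+1$.

\begin{proposition}\label{p:trans}
If $\mu$ is admissible, then the polynomial~\eqref{eq:h} is transitive.
\end{proposition}
\begin{proof}
The skew-symmetry of $\mu$ gives the two identities
\begin{equation}\label{eq:ident}
P-\mu(Q,x)=x \ , \qquad Q+sP+\mu(y,Q)=y \ .
\end{equation}

We first construct symmetries which are transitive in the variables $(s,x,y)$. For $\gamma\in G$ and $(s_0,x_0)\in\R\times X$ consider the affine maps
$$
(s,x,y)\mapsto(s,\ \rho x,\ \gamma y) \ , \qquad (s,x,y)\mapsto(s+s_0,\ x+x_0,\ y+s_0x+sx_0+s_0x_0) \ .
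$$
If we use $(s,x,Q)$ as coordinates, these become $(s,\rho x,\gamma Q)$ and $(s+s_0,x+x_0,Q)$. So they generate a group $G_1=G\ltimes(\R\times X)$ acting simply
transitively on $\R\times X\times X$. By~\eqref{eq:equiv} and the first identity in~\eqref{eq:ident}, their effect on $(P,Q)$ is
$$
(P,Q)\mapsto(\rho'P,\ \rho Q+\gamma(0)) \ , \qquad (P,Q)\mapsto(P+x_0+\mu(Q,x_0),\ Q) \ .
$$
Thus each element of $G_1$ transforms $(P,Q)$ by an affine map of $Z\times X$. This map is unique because the values of $(P,Q)$ affinely span $Z\times X$, and its linear part $\ell$
fixes $D\times 0$ pointwise. We let $G_1$ act on $(\xi,\eta)$ by $(\xi,\eta)\mapsto(\xi,\eta)\circ\ell^{-1}$. Then $\xi|_D$ is unchanged, and $h$ changes by an affine function.

Next we construct symmetries moving only $(\xi,\eta)$. For the moment regard $P$ and $Q$ as independent variables, and put
$$
E_1=P-\mu(Q,x) \ , \qquad E_2=Q+sP+\mu(y,Q) \ .
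$$
Let $\zeta,\zeta'\in Z^*$ with $\zeta'|_D=0$. Then $\zeta(E_1)+\zeta'(E_2)$ is a linear form in $(P,Q)$, depending affinely on $(s,x,y)$. Adding this form to $(\xi,\eta)$ defines an
affine map of $V$, namely
$$
\xi\mapsto\xi+\zeta+s\zeta' \ , \qquad \eta\mapsto\eta-\zeta(\mu(\cdot,x))+\zeta'|_X+\zeta'(\mu(y,\cdot)) \ .
$$
By~\eqref{eq:ident} it changes $\xi(P)+\eta(Q)$ by $\zeta(x)+\zeta'(y)$, and it changes $\xi|_D$ by a constant. So $h$ again changes by an affine function. These maps form an
Abelian group $G_2$, which acts simply transitively on the subspace $s=x=y=0$.

We claim that $G_1$ normalizes $G_2$. Conjugation by an element of $G_1$ amounts to transforming $(s,x,y)$ by that element, and $(P,Q)$ by the corresponding $\ell$. For $\gamma\in G$,
equations~\eqref{eq:equiv} show that this replaces $(E_1,E_2)$ by $(\rho'E_1,\rho'E_2)$, and $\zeta'\circ\rho'$ still vanishes on $D$. For $(s_0,0)$ it replaces $(E_1,E_2)$ by
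$(E_1,E_2+s_0E_1)$. For $(0,x_0)$ it adds $\mu(Q,x_0)-\mu(Q,x_0)=0$ to $E_1$, and $s\mu(Q,x_0)+\mu(sx_0,Q)=0$ to $E_2$. This proves the claim.

It follows that $G_V=G_1\ltimes G_2$ acts simply transitively on $V$. It is rational by the formulae above. With respect to the ordering $(s,x,y,\xi,\eta)$ the linear parts of its elements are
block triangular, and the diagonal blocks are $1$, $\rho$, $\rho$ and the inverse transposes of $\rho'$ and $\rho$. Hence they are unipotent.
\end{proof}

\begin{proposition}\label{p:Jordan}
If $\mu$ is admissible, then $\JJ=\Sym(V)$ for the polynomial~\eqref{eq:h}.
\end{proposition}
\begin{proof}
Write $V=\R\kappa\oplus X_1\oplus X_2\oplus Z^*\oplus X^*$, where $\kappa$ is the unit vector in the $s$-direction, and $X_1$ and $X_2$ are the two copies of $X$. For $\eta\in X^*$ let
$\hat\eta\in Z^*$ be its extension by zero on $D$. For $z\in Z$ let $e(z)\in V$ be the vector which is $\Phi_0$-dual to the coordinate function $\xi(z)$. Then $e(Z)$ and the vectors
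$\hat\eta$ together span $X_1\oplus Z^*$. The cubic part of $h$ is $\xi(\mu(y,x))-s\eta(x)$. So for $x\in X_1$, $y\in X_2$, $\xi\in Z^*$ and $\eta\in X^*$ we find
\begin{equation}\label{eq:table}
\begin{gathered}
L_x\xi=\xi(\mu(\cdot,x))\in X^* \ , \qquad L_x\eta=-\epsilon\,\eta(x)\kappa \ , \qquad L_x\kappa=-x\in X_2 \ , \\
L_xy=e(\mu(y,x)) \ , \qquad L_\eta\kappa=-\hat\eta \ ,
\end{gathered}
\end{equation}
and $L_\eta$ vanishes on $X_2\oplus Z^*\oplus X^*$.

Let $v\odot w\in\Sym(V)$ denote the operator $u\mapsto\Phi_0(v,u)w+\Phi_0(w,u)v$. For $S\in\Sym(V)$ we have
$$
\{S,v\odot w\}=Sv\odot w+v\odot Sw \ , \qquad S(v\odot v)S=Sv\odot Sv \ .
$$
Note also that $2STS=\{S,\{S,T\}\}-\{S^2,T\}$ lies in $\JJ$ whenever $S$ and $T$ do. Now~\eqref{eq:table} gives $2L_\eta^2=\epsilon\,\hat\eta\odot\hat\eta$. As the values of $\mu$ span $Z$,
we can choose $\eta$ and $x,x'\in X_1$ with $\hat\eta(\mu(x',x))\neq 0$. Then $L_{x'}L_x\hat\eta$ is a non-zero multiple of $\kappa$, and we conclude that $\kappa\odot\kappa\in\JJ$.

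Let $W=\{v\in V\mid\kappa\odot v\in\JJ\}$, a subspace containing $\kappa$. For $T\in\JJ$ we have $\{T,\kappa\odot\kappa\}=2\kappa\odot T\kappa$, so $T\kappa\in W$. For $S\in\JJ$ and $v\in W$,
we apply this to $T=\{S,\kappa\odot v\}$ and obtain
$$
\epsilon Sv+\Phi_0(S\kappa,\kappa)v+\Phi_0(v,\kappa)S\kappa+\Phi_0(Sv,\kappa)\kappa \ \in \ W \ .
$$
The last three terms lie in $W$, so $W$ is invariant under $\JJ$. By~\eqref{eq:table} it therefore contains $X_2$ and all $\hat\eta$. It then contains $e(Z)$, because the values of
$\mu$ span $Z$, and so it contains $X_1\oplus Z^*$. Finally it contains all the $\xi(\mu(\cdot,x))$, and these span $X^*$ because $\mu$ has no kernel. Thus $W=V$.

For arbitrary $v$ and $w$, the operator $\{\kappa\odot v,\kappa\odot w\}\in\JJ$ is the sum of $\epsilon\,v\odot w$ and an element of $\kappa\odot V$. Hence $v\odot w\in\JJ$.
\end{proof}

\subsection{Three representations of the Heisenberg group}

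Let $\HH=\R^2\times\R$ be the Heisenberg group, with product
$$
(\sigma,\tau)(\sigma',\tau')=(\sigma+\sigma',\ \tau+\tau'+\sigma\wedge\sigma') \ , \qquad \sigma\wedge\sigma'=\sigma_1\sigma_2'-\sigma_2\sigma_1' \ .
$$
The one-form $\beta=d\tau-\sigma_1d\sigma_2+\sigma_2d\sigma_1$ is left-invariant. Let $E_{ij}$ be the elementary $4\times 4$ matrices, and put
$$
a=\sigma_1E_{32}-\sigma_2E_{31} \ , \qquad b=\sigma_1E_{43} \ , \qquad c=\sigma_1E_{14}+\sigma_2E_{24} \ .
$$
We write $a'$, $b'$, $c'$ for the same matrices with $\sigma'$ in place of $\sigma$. The only non-zero products of an unprimed with a primed matrix are $ac'$, $ba'$ and $cb'$, and we have
\begin{equation}\label{eq:abc}
ac'=(\sigma\wedge\sigma')E_{34} \ , \qquad ba'-b'a=-(\sigma\wedge\sigma')E_{41} \ , \qquad cb'-c'b=-(\sigma\wedge\sigma')E_{23} \ .
\end{equation}
Moreover $E_{41}$ commutes with $a$ and $b$, while $E_{34}$ commutes with $a$ and $c$, and $E_{23}$ commutes with $b$ and $c$. It follows that
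\begin{align*}
\rho_1(\sigma,\tau)&=\exp(2a+b-\tau E_{41})=1+2a+b+ba-\tau E_{41} \ , \\
\rho_2(\sigma,\tau)&=\exp(a-c-\tau E_{34})=1+a-c-\tau E_{34} \ , \\
\rho_3(\sigma,\tau)&=\exp(-b-2c-\tau E_{23})=1-b-2c+cb-\tau E_{23}
\end{align*}
are three unipotent representations of $\HH$. We set $S_\sigma=a+b+c$, and
$$
T=E_{34}-E_{41} \ , \qquad T'=E_{23}-E_{34} \ , \qquad K=T'-T \ .
$$

\begin{lemma}\label{l:F}
The matrix-valued functions $F=\rho_1\rho_2^{-1}$ and $F'=\rho_2\rho_3^{-1}$ on $\HH$ are affine:
$$
F=1+S_\sigma+\tau T \ , \qquad F'=1+S_\sigma+\tau T' \ .
$$
They satisfy $F\,dF'-dF\,F'=K\beta$.
\end{lemma}
\begin{proof}
Inversion in $\HH$ changes the signs of $\sigma$ and $\tau$. Multiplying out, and using $ac=0$, we find
\begin{align*}
\rho_1\rho_2^{-1}&=1+S_\sigma+\tau T+(ba-ba)+\tau(bE_{34}-E_{41}c) \ , \\
\rho_2\rho_3^{-1}&=1+S_\sigma+\tau T'+(cb-cb)+\tau(aE_{23}-E_{34}b) \ .
\end{align*}
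The last terms vanish because $bE_{34}=E_{41}c=\sigma_1E_{44}$ and $aE_{23}=E_{34}b=\sigma_1E_{33}$. The same equations give $S_\sigma T'=TS_\sigma$, and~\eqref{eq:abc} gives
$[S_\sigma,S_{\sigma'}]=-(\sigma\wedge\sigma')K$. Therefore
$$
F\,dF'-dF\,F' \ = \ K\,d\tau+[S_\sigma,S_{d\sigma}]+(S_\sigma T'-TS_\sigma)\,d\tau+\tau(TS_{d\sigma}-S_{d\sigma}T') \ = \ K\beta \ .
$$
\end{proof}

\begin{remark}
Since $\det F=1$, the matrices $S_\sigma+\tau T$ are all nilpotent. They cannot be triangularized simultaneously, because the products $b\,a'c''$ are not all nilpotent. Linear spaces of
matrices with these two properties are well known; see Mathes, Omladi\v{c} and Radjavi~\cite{MOR}. Anticommutative algebras with nilpotent multiplication operators were studied by
Kuz'min~\cite{Kuzmin}. What we need in addition is the transitive group of symmetries in Definition~\ref{d:adm}.
\end{remark}

\subsection{Existence of admissible maps}

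\begin{proposition}\label{p:exist}
Let $m$ and $m'$ be positive integers, and let $0\leq d\leq mm'-2$. Then there is an admissible map with $\dim X=3+4(m+m')$ and $\dim D=d$.
\end{proposition}
\begin{proof}
It suffices to treat the case $d=mm'-2$, because admissibility is preserved when we divide $Z$ by a coordinate subspace of $D$. Let
$$
X=\HH\times\Mat_{4\times m}\times\Mat_{m'\times 4} \ , \qquad Z=\R\times\Mat_{4\times m}\times\Mat_{m'\times 4}\times\Mat_{m'\times m} \ ,
$$
and let $(\sigma,\tau,u,w)$ be the coordinates on $X$. Let $\iota\colon\R^2\to\Mat_{m'\times m}$ be the inclusion of two of the matrix entries, and let $D$ be spanned by the other entries. We embed
$X$ in $Z$ by $(\sigma,\tau,u,w)\mapsto(\tau,u,w,\iota\sigma)$, so that $Z=X\oplus D$. Define $\alpha=(\beta,\alpha_u,\alpha_w,\alpha_\sigma)$ by
$$
\alpha_u=F\,du-dF\,u \ , \qquad \alpha_w=dw\,F'-w\,dF' \ , \qquad \alpha_\sigma=\iota\,d\sigma+w\,du-dw\,u \ .
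$$
By Lemma~\ref{l:F} this has the form $dx+\mu(x,dx)$, where the four components of the skew-symmetric map $\mu$ are
\begin{gather*}
-\sigma\wedge\sigma' \ , \qquad (S_\sigma+\tau T)u'-(S_{\sigma'}+\tau'T)u \ , \\
w'(S_\sigma+\tau T')-w(S_{\sigma'}+\tau'T') \ , \qquad wu'-w'u \ .
\end{gather*}

We check condition (2) first. The columns of the matrices $S_\sigma$ span $\R^4$, and so do their rows. Evaluating $\mu$ on pairs of the types $(\sigma,\sigma')$, $(\sigma,u')$, $(\sigma,w')$
and $(w,u')$, we therefore obtain spanning sets for the four factors of $Z$. If $(\sigma,\tau,u,w)$ is in the kernel of $\mu$, then pairing it with all $u'$ gives $S_\sigma+\tau T=0$ and $w=0$, whence
also $\sigma=0$ and $\tau=0$. Pairing it with all $w'$ gives $u=0$.

For condition (1), let $\gamma\in\HH$ act by left multiplication on $\HH$, and by $u\mapsto\rho_2(\gamma)u$ and $w\mapsto w\rho_2(\gamma)^{-1}$. This replaces $F$ by $\rho_1(\gamma)F\rho_2(\gamma)^{-1}$,
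and $F'$ by $\rho_2(\gamma)F'\rho_3(\gamma)^{-1}$. Hence it pulls back $\alpha$ to
$$
\bigl(\beta,\ \rho_1(\gamma)\alpha_u,\ \alpha_w\rho_3(\gamma)^{-1},\ \alpha_\sigma\bigr) \ .
$$
For constant matrices $u_0$ and $w_0$, consider also the maps $u\mapsto u+F'u_0$ and $w\mapsto w+w_0F$. By Lemma~\ref{l:F} they are affine, and they pull back $\alpha$ to
$$
(\beta,\ \alpha_u+Ku_0\beta,\ \alpha_w,\ \alpha_\sigma-\alpha_wu_0) \qquad\text{and}\qquad (\beta,\ \alpha_u,\ \alpha_w-w_0K\beta,\ \alpha_\sigma+w_0\alpha_u)
$$
respectively. These maps commute with each other, and conjugation by $\gamma$ replaces $(u_0,w_0)$ by $(\rho_3(\gamma)u_0,w_0\rho_1(\gamma)^{-1})$. We thus have a rational group
$$
G \ = \ \HH\ltimes(\Mat_{4\times m}\times\Mat_{m'\times 4})
$$
of affine maps. It acts simply transitively on $X$ because $F$ and $F'$ are invertible. The components of $\alpha$ are linearly independent, so the three displayed pullbacks define a representation
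$\rho'$ of $G$. It fixes the factor $\Mat_{m'\times m}$, and hence $D$, pointwise. Both $\rho'$ and the linear part of the action on $X$ are block triangular with unipotent diagonal blocks.
\end{proof}

\section{Closed manifolds with full holonomy}\label{s:closed}

\subsection{Hyperholomorphic symplectic structures}

We can now prove our main result.

\begin{theorem}\label{t:main}
Let $r\geq 3$ and $p_0,q_0\geq 0$ be integers with $1\leq p_0+q_0\leq\lfloor r^2/4\rfloor-1$, and let
$$
p=8r+6+p_0 \ , \qquad q=8r+6+q_0 \ .
$$
Then there is a closed nilmanifold $M$ of dimension $4(p+q)$ with an invariant hyperholomorphic symplectic structure whose metric has holonomy group $\Sp(p,q)$. Neither $M$ nor any of its finite coverings admits
a K\"ahler structure.
\end{theorem}
\begin{proof}
Take $m=\lfloor r/2\rfloor$ and $m'=r-m$, so that $mm'=\lfloor r^2/4\rfloor$. Proposition~\ref{p:exist} gives an admissible map with $N=4r+3$ and $d=p_0+q_0-1$. By~\eqref{eq:sign}, we can choose
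$\epsilon$ and $\Lambda$ so that the Hessian of~\eqref{eq:h} has signature $(p,q)$. This polynomial is transitive by Proposition~\ref{p:trans}, so Propositions~\ref{p:GH} and~\ref{p:quotient} give the
nilmanifold and its three symplectic forms. The holonomy group is $\Sp(p,q)$ by Propositions~\ref{p:Jordan} and~\ref{p:hol}.
\end{proof}

The restricted holonomy group is also $\Sp(p,q)$. In particular there is no non-trivial proper parallel distribution on any covering of $M$. The case $r=3$ gives holonomy $\Sp(31,30)$ in real dimension $244$.

\begin{corollary}\label{c:range}
Closed non-K\"ahler manifolds with a hyperholomorphic symplectic structure of holonomy $\Sp(p,q)$ exist
\begin{enumerate}
\item in every even complex dimension $\geq 314$, for suitable $p,q>0$, and
\item for all $p\geq q\geq 80$ with $p-q\leq (q-14)^2/256-17$.
\end{enumerate}
\end{corollary}
\begin{proof}
Every $n\geq 157$ can be written as $16r+12+j$ with $r\geq 9$ and $1\leq j\leq 16<\lfloor r^2/4\rfloor$. Taking $p_0+q_0=j$ gives complex dimension $2n$.
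For (2) take $r=\lfloor (q-7)/8\rfloor$, so that $r\geq (q-14)/8$ and $1\leq q_0\leq 8$. Then $p_0+q_0\leq p-q+16\leq r^2/4-1$.
\end{proof}

\subsection{Hypersymplectic structures}

A triple of symplectic forms for which one recursion operator has square $-Id$ and the other two have square $Id$ is the same as a hypersymplectic structure~\cite{BK}. In dimension $4n$ its metric has holonomy
contained in $\Sp(2n,\R)$. Non-flat examples on nilpotent Lie groups are known; see Conti and Gil-Garc\'ia~\cite{CG} and the references given there. Our construction gives full holonomy in this case as well.

\begin{corollary}
For $n=61$ and for every $n\geq 157$ there is a closed hypersymplectic manifold of dimension $4n$ with holonomy group $\Sp(2n,\R)$.
\end{corollary}
\begin{proof}
Take the polynomial used for Theorem~\ref{t:main}, with $p+q=n$. As $\det\Phi_x$ is constant, $g$ and the $\omega_a$ have polynomial coefficients, and extend holomorphically to the complexification of $\widetilde M$.
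Restrict them to the real form on which $x_1$ and $t$ are real, and $x_2$ and $x_3$ are imaginary. There $\vartheta_0$ and $\vartheta_1$ are real, and $\vartheta_2$ and $\vartheta_3$ are imaginary. So $g$, $\omega_1$,
$\sqrt{-1}\,\omega_2$ and $\sqrt{-1}\,\omega_3$ are real, and the recursion operators of these three forms have squares $-Id$, $Id$ and $Id$. The proof of Proposition~\ref{p:quotient} applies, with $v$ and $w$
imaginary in the definition of $H_C$, and gives a compact quotient.

The holonomy algebra of an analytic metric is spanned by the values of the curvature and its covariant derivatives at one point~\cite[Chapter~III]{KN}. So the two real forms have the same complexified holonomy
algebra. It has dimension $2n^2+n$, which is the dimension of the connected group $\Sp(2n,\R)$.
\end{proof}

\subsection{Metrics of index four}

One would like to realize every $\Sp(p,q)$ on a closed manifold. The next result shows that this cannot be done with invariant structures on nilmanifolds.

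\begin{proposition}\label{p:index}
A left-invariant hyperholomorphic symplectic structure of signature $(4p,4)$, $p\geq 1$, on a nilpotent Lie group has reducible holonomy.
\end{proposition}
\begin{proof}
We work with left-invariant vector fields, and regard the Lie algebra $\fg$ as a left $\bH$-module. Let $Z\neq 0$ be central, and let $F=\nabla_Z$. This is skew-adjoint and $\bH$-linear, and $FX=\nabla_XZ$.
As $g(Z,Z)$ is constant we have $FZ=0$. Therefore
$$
\RR(Z,X)Z \ = \ [F,\nabla_X]Z \ = \ F^2X \ .
$$
By the Bianchi identity, the sum of $g(\RR(Z,Y)Z,Y)$ over $Y=X$ and $Y=A_1X$ equals $g(\RR(Z,A_1Z)X,A_1X)$. This sum is $2g(F^2X,X)$, which is unchanged when $X$ is replaced by $A_2X$, whereas
$g(\RR(Z,A_1Z)X,A_1X)$ changes sign. Hence $F^2=0$.

If $F=0$, then $Z$ is parallel and we are done. Otherwise the image of $F$ is an isotropic quaternionic subspace, which must be a line since the index is four. So $\fh=\Ker F$ is a non-zero quaternionic subspace with
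$\fg/\fh\cong\bH$. It is a subalgebra, being the kernel of the closed two-form $2g(FX,Y)=-g(Z,[X,Y])$. We shall show that it is parallel.

For $X,Y\in\fh$ the class of $\nabla_XY$ in $\fg/\fh$ is symmetric, and so is $\bH$-linear in each argument. As $\bH$ is not commutative, it vanishes. Thus for $X\in\fh$ both $\nabla_X$ and
$B_X\colon Y\mapsto\nabla_YX$ induce endomorphisms of $\fg/\fh=\bH$. The first is right multiplication by some quaternion $a(X)$. The second satisfies $B_{uX}=uB_X$ for $u\in\bH$, and their difference is $\ad_X$.

By Engel's theorem there is an orthonormal real basis $u_0,\ldots,u_3$ of $\bH$ in which all the $\ad_X$ are strictly triangular. The vanishing of the diagonal entries says that
$\operatorname{Re}(B_X(u_j)\bar u_j)=\operatorname{Re}a(X)$ for every $j$. Applying this to all $uX$, we see that $c(X)=B_X(u_j)\bar u_j$ is independent of $j$. So $B_X$ is left multiplication by $c(X)$.
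Now $\ad_X$ is the sum of a scalar and a skew-symmetric map, and is nilpotent, so it vanishes. This forces $c(X)$ to be real for all $X\in\fh$. Since $c(uX)=uc(X)$, we get $c=0$. Thus $\nabla_YX\in\fh$ for all
$Y\in\fg$ and $X\in\fh$.
\end{proof}

\subsection{Final comments and remarks}\label{ss:final}

Gorginyan~\cite{G1} conjectured that every nilpotent Lie algebra $\fg$ with a hypercomplex structure is $\bH$-solvable. For $\fg\neq 0$ this implies that the quaternionic span of $[\fg,\fg]$ is a proper subspace.
The conjecture is known when the Obata connection is flat~\cite{G2}, and when $\fg$ is two-step nilpotent~\cite{ABB}. Suppose that the hypercomplex structure comes from a hyperholomorphic symplectic structure, and that an invariant
one-form $\varphi$ vanishes on this span. Then $\varphi$ and the $\varphi\circ A_a$ are closed. So $\nabla\varphi$ is a symmetric bilinear form for which all the $A_a$ are self-adjoint. Since
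$A_3=A_1A_2=-A_2A_1$, this is possible only if $\nabla\varphi=0$. Thus non-zero $\bH$-solvable algebras carry parallel vector fields, as stated in the introduction for the two-step case. The Lie algebras
of Theorem~\ref{t:main} carry none, so they are counterexamples to the conjecture.

There is also a purely algebraic consequence. For our polynomials the product $v\cdot w=L_vw$ makes $V$ a simple commutative algebra in which all multiplication operators are nilpotent. Consequently
$v\mapsto v\cdot v$ is a homogeneous quadratic map with nilpotent Jacobian and linearly independent components, in dimension $61$ for $r=3$. Examples of higher degree were found by de Bondt~\cite{dB};
we do not know of an earlier quadratic one.

We have not determined the set of all $(p,q)$ for which $\Sp(p,q)$ is the holonomy group of a closed manifold. We have no reason to think that $244$ is the smallest dimension for an indefinite example, and Proposition~\ref{p:index} does not
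exclude $\Sp(p,1)$ on closed manifolds other than nilmanifolds with invariant structures. Finally, all our examples are aspherical. We do not know whether a simply connected closed manifold with a hyperholomorphic symplectic structure must admit a
K\"ahler structure.

\bigskip

\end{document}
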